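\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\begin{frontmatter}

\title{Three-Connected $q$-Entropic Matroids with a $\PG(2,q)$-Minor Are Representable over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
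Kalantari and Khazaei proved that the $4$-entropic matroids are the quaternary matroids. We prove a rigidity theorem for every prime power $q$ that has theirs as a consequence. If a $3$-connected matroid has an $\F_q$-stabilizer $N$ as a minor, then a partition representation of degree $q$ is linear as soon as its $N$-minors are. In particular, a $3$-connected matroid with a $\PG(2,q)$-minor is $q$-entropic if and only if it is representable over $\F_q$. For prime $q$, the same follows for $3$-connected matroids of rank $r$ with more than $c_qr^2$ elements. Some hypothesis is necessary: a single nonrepresentable matroid is $q$-entropic for all nonprime prime powers $q\ge9$. For the one nonprime prime power that is left, $q=8$, we show that additive codes produce only representable matroids.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A matroid with rank function $r$ is \emph{$q$-entropic} if its elements can be assigned random variables $X_e$, each with at most $q$ values, so that $H(X_A)=r(A)\log q$ for every set $A$. When $q$ is a prime power, a uniformly random word of a linear code shows that every $\F_q$-representable matroid has this property. The rigidity problem asks when the converse holds. The same objects occur as partition representations~\cite{Matus}, almost-affine codes~\cite{SA}, and ideal secret-sharing schemes~\cite{BD}.

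Rigidity has been established for several small alphabets. The cases $q=2,3$ are due to Beimel and Chor~\cite{BC}; see also~\cite{Matus,AS}. Kalantari and Khazaei~\cite{KK4} settled $q=4$ by ruling out the seven excluded minors for quaternary matroids. Beimel, Ben-Efraim, Farr\`as, and Moya~\cite{BBFM} obtained that case independently and showed that the $6$-entropic matroids are the regular ones. Kalantari and Khazaei then settled $q=5$, and asked for which $q$ every $q$-entropic matroid is representable over some field~\cite{KK5}. The non-Pappus matroid gives a negative answer for $q=9$~\cite{SA}. A rigidity theorem for all prime powers must therefore assume something about the matroid.

Our main result is a theorem of this kind. A partition representation is called \emph{linear} if relabelling the symbols in each coordinate turns it into an $\F_q$-linear code.

\begin{theorem}[Rigidity in every prime-power degree]\label{thm:main}
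Let $q$ be a prime power, and let $M$ be a $3$-connected matroid with a $\PG(2,q)$-minor. Then
\[
M\text{ is $q$-entropic}
\quad\Longleftrightarrow\quad
M\text{ is representable over }\F_q.
\]
Moreover, every partition representation of $M$ of degree $q$ is linear.
\end{theorem}

We deduce this from a more general statement. A stabilizer, in the sense of Whittle~\cite{Whittle}, is a minor that controls the linear representations of the $3$-connected matroids containing it. We show that it controls the nonlinear ones too.

\begin{theorem}[Stabilizers force linearity]\label{thm:stab}
Let $q$ be a prime power, and let $N$ be a $3$-connected $\F_q$-stabilizer with at least four elements. Let $\Omega$ be a partition representation of degree $q$ of a $3$-connected matroid with an $N$-minor. If all $N$-minors of $\Omega$ are linear, then $\Omega$ is linear.
\end{theorem}

The case $q=4$, $N=U_{2,4}$ gives the theorem of~\cite{KK4,BBFM} in a few lines and without excluded minors; see Corollary~\ref{cor:four}. For other $q$, Theorem~\ref{thm:main} shows that $3$-connected counterexamples to rigidity are much sparser than $\PG(r-1,q)$.

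\begin{corollary}\label{cor:dense}
For every prime power $q$ there is a constant $c_q$ with the following property. Let $M$ be a $3$-connected $q$-entropic matroid of rank $r$ that is not representable over $\F_q$. If $q$ is prime, then $|E(M)|\le c_qr^2$. Otherwise $|E(M)|\le c_qs^r$, where $s$ is the order of the largest proper subfield of $\F_q$.
\end{corollary}

The second bound is optimal up to the constant when $q$ is an odd square (Remark~\ref{rem:sharp}). Our next result shows that unrestricted rigidity fails for every nonprime prime power other than $4$ and possibly $8$.

\begin{theorem}\label{thm:counter}
There is a $3$-connected matroid of rank four on twelve elements that is representable over no field and is $q$-entropic for every prime power $q\ge9$ that is not a prime.
\end{theorem}

For these $q$ neither hypothesis of Theorem~\ref{thm:main} can be omitted. For the connectivity hypothesis, take the direct sum of this matroid with $\PG(2,q)$.

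The representations in Theorem~\ref{thm:counter} are \emph{additive}: they are subgroups of products of abelian groups. No such construction exists in degree eight.

\begin{theorem}\label{thm:eight}
A $3$-connected matroid with an additive partition representation of degree eight is representable over $\F_4$ or over $\F_8$. Hence every matroid with such a representation is representable over $\F_{64}$.
\end{theorem}

The last two theorems answer the question of~\cite{KK5} for additive representations of every degree (Corollary~\ref{cor:additive}). We do not decide unrestricted rigidity for $q=8$ or for primes $q\ge7$.

The proof of Theorem~\ref{thm:stab} adds one element at a time. If deleting a coordinate leaves a linear code, then each nontrivial Fourier coefficient of that coordinate gives a linear representation of the whole matroid. If fixing a coordinate leaves a linear code, then each word outside that code does the same. The stabilizer forces the linear representations so obtained to coincide, and this makes the original code linear.

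\noindent\textbf{Related work.}\quad
The deletion step is similar in spirit to the theorem of Alderson and G\'acs that an extendable linear code has a linear extension~\cite{AG}. The contraction step resembles the study of a Laguerre plane through one derived plane~\cite{CK}. Projective geometries were used as minors to control linear representability in~\cite{GGW,GW}. The construction for Theorem~\ref{thm:counter} follows the known method of violating an incidence theorem with noncommuting matrices~\cite{SA,PvZ,BBPT,BBFP}; what is added here is the range of alphabet sizes.

\noindent\textbf{Paper organization.}\quad
Section~\ref{sec:prelim} fixes terminology and states the results we quote. Section~\ref{sec:reduction} reduces the main theorem and its corollaries to Theorem~\ref{thm:stab}, which is proved in Sections~\ref{sec:tools}--\ref{sec:stab}. Section~\ref{sec:remaining} contains the proofs of Theorems~\ref{thm:counter} and~\ref{thm:eight}, and Section~\ref{sec:sss} treats secret sharing.

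\section{Preliminaries}\label{sec:prelim}

Matroid notation follows Oxley~\cite{Oxley}, and $\si(M)$ is the simplification of $M$. Three standard facts will be used without comment.
\begin{itemize}
\item A $3$-connected matroid with at least four elements is simple and cosimple, and its single-element deletions and contractions are connected.
\item A simple matroid having such a matroid as a spanning restriction is $3$-connected.
\item A matroid is representable over a field if all its $3$-connected minors are.
\end{itemize}

\begin{definition}
Let $M=(E,r)$ be a matroid, and let $Q_e$, $e\in E$, be sets of size $q$. A \emph{p-representation of degree $q$} of $M$ is a set $\Omega\subseteq\prod_{e\in E}Q_e$ such that, for every $A\subseteq E$, the projection $\pi_A:x\mapsto x_A$ takes exactly $q^{r(A)}$ values on $\Omega$, each equally often. The members of $\Omega$ are its \emph{words}.
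\end{definition}

This is the coordinate form of a partition representation. A matroid is $q$-entropic exactly when it has a p-representation of degree $q$~\cite{Matus,KK4}.

Write $\Omega\setminus e=\pi_{E-e}(\Omega)$. For a value $t$ of the $e$th coordinate, the \emph{fibre} of $e$ over $t$ is $\{x_{E-e}:x\in\Omega,\ x_e=t\}$. These sets represent $M\setminus e$ and $M/e$, respectively. The \emph{minors} of $\Omega$ arise by repeating the two operations. An \emph{$N$-minor} of $\Omega$ is a minor whose matroid is isomorphic to $N$.

\begin{definition}
An \emph{isotopy}, or \emph{relabelling}, applies a bijection to each alphabet $Q_e$. A p-representation is \emph{linear} if it is isotopic to a subspace of $\F_q^E$. It is \emph{additive} if it is isotopic to a subgroup of $\prod_e G_e$, where each $G_e$ is an abelian group of order $q$.
\end{definition}

Both properties pass to minors. A subspace $W\subseteq\F_q^E$ represents the vector matroid of the coordinate functionals in the dual space $W^*$. Minors of subspaces are taken with fibres over $0$. A \emph{scaling} multiplies each coordinate by a nonzero constant.

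\begin{definition}
Suppose that $M$ has an $N$-minor. Then $N$ \emph{stabilizes $M$ over $\F_q$} if any two subspaces of $\F_q^E$ that represent $M$, and induce the same subspace on some $N$-minor of $M$, differ by a scaling. The matroid $N$ is an \emph{$\F_q$-stabilizer} if it stabilizes every $3$-connected $\F_q$-representable matroid with an $N$-minor.
\end{definition}

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Kahn~\cite{Kahn})} $U_{2,4}$ is an $\F_4$-stabilizer.
\item \textup{(Geelen--Whittle~\cite{GW})} $\PG(2,q)$ is an $\F_q$-stabilizer.
\item \textup{(Whittle~\cite{Whittle})} Over every finite field, $U_{2,4}$ stabilizes each $3$-connected ternary matroid with a $U_{2,4}$-minor.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are often stated as uniqueness up to scaling and a field automorphism. If two representations agree on the minor, the automorphism fixes its cross-ratios. These generate the field, so the automorphism is trivial.

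We use the Splitter Theorem~\cite{Seymour} in the following form.

\begin{theorem}[Seymour]\label{thm:splitter}
Let $N$ be a $3$-connected proper minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$. For some element $e$, one of $M\setminus e$ and $\si(M/e)$ is $3$-connected and has an $N$-minor. If $N$ is not a wheel or a whirl, then $\si(M/e)$ may be replaced by $M/e$.
\end{theorem}

When $N$ is a wheel or a whirl, apply the usual statement to the largest minor of $M$ of the same type. If that minor is $M$ itself, contract a rim element.

\section{Stabilizer proof of the main theorem}\label{sec:reduction}

In this section we assume Theorem~\ref{thm:stab} and Lemma~\ref{lem:plane}. The lemma says that every degree-$q$ p-representation of $\PG(2,q)$ is linear.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(ii) and Lemma~\ref{lem:plane}, Theorem~\ref{thm:stab} applies with $N=\PG(2,q)$ to every degree-$q$ p-representation of $M$. All of them are therefore linear, and $M$ is representable over $\F_q$ if one exists. Conversely, a subspace representing $M$ is a p-representation of degree $q$.
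\end{proof}

The same argument recovers the four-symbol theorem.

\begin{corollary}[\cite{KK4,BBFM}]\label{cor:four}
Every $4$-entropic matroid is quaternary.
\end{corollary}

\begin{proof}
We may assume that the matroid is $3$-connected and not binary, so that it has a $U_{2,4}$-minor. A degree-four p-representation of $U_{2,4}$ is a net of order four with four parallel classes. It completes to an affine plane, and the affine plane of order four is unique. So it is linear. Now apply Theorems~\ref{thm:known}(i) and~\ref{thm:stab}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
By Theorem~\ref{thm:main}, $M$ is a simple member of the minor-closed class of $q$-entropic matroids with no $\PG(2,q)$-minor. This class omits $U_{2,q+2}$~\cite{AS}. The Growth Rate Theorem~\cite{GKW} gives two possibilities for a minor-closed class that omits a line. Either its simple members have $O(r^2)$ elements, or there is a prime power $m$ such that they have $O(m^r)$ elements and the class contains all $\F_m$-representable matroids.

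In the second case $m\ne q$. Fix a word in a degree-$q$ p-representation of $\PG(n-1,m)$. By inclusion--exclusion, the number of words that differ from it in every coordinate is
\[
\sum_{A}(-1)^{|A|}q^{\,n-r(A)}=\prod_{i=0}^{n-1}(q-m^i).
\]
This is nonnegative for all $n$ only if $q$ is a power of $m$. Hence $q$ is not prime and $m\le s$.
\end{proof}

\section{Preliminary lemmas}\label{sec:tools}

Fix a nontrivial additive character $\chi$ of $\F_q$. Every character of an $\F_q$-space $W$ equals $\chi\circ\varphi$ for a unique $\varphi\in W^*$. The \emph{spectrum} of a set $T\subseteq W$ is
\[
\Bigl\{\varphi\in W^*:\sum_{w\in T}\chi(\varphi(w))\ne0\Bigr\}.
\]
If $T$ is a coset of an additive subgroup $K$, its spectrum is the additive group of all $\varphi$ for which $\chi\circ\varphi$ is trivial on $K$. When $K$ is an $\F_q$-subspace, these are the functionals that vanish on $K$.

The first two lemmas extract linear representations from a code that is only partly known to be linear.

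\begin{lemma}[Linear deletion]\label{lem:delete}
Let $\Omega$ be a degree-$q$ p-representation of $M$, and let $e$ be neither a loop nor a coloop. Suppose that $W=\Omega\setminus e$ is a subspace of $\F_q^{E-e}$. If $\varphi\ne0$ lies in the spectrum of a fibre $T\subseteq W$ of $e$, then $\{(w,\varphi(w)):w\in W\}$ represents $M$.
\end{lemma}

\begin{proof}
For $A\subseteq E-e$, put $W_A=\{w\in W:w_A=0\}$. The functional $\varphi$ is spanned by the coordinates in $A$ exactly when it vanishes on $W_A$. We must show that this happens exactly when $e\in\cl(A)$.

If $e\in\cl(A)$, then $T$ is a union of cosets of $W_A$. The sum of $\chi\circ\varphi$ over one of them is nonzero, so $\varphi$ vanishes on $W_A$.

If $e\notin\cl(A)$, then $T$ contains exactly a $1/q$ fraction of each coset of $W_A$. If $\varphi$ vanished on $W_A$, we would get
\[
\sum_{w\in T}\chi(\varphi(w))=\frac1q\sum_{w\in W}\chi(\varphi(w))=0,
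\]
contrary to the choice of $\varphi$.
\end{proof}

\begin{lemma}[Linear fibre]\label{lem:contract}
Let $\Omega$ be a degree-$q$ p-representation of $M$, and let $e$ be a nonloop. Suppose that the fibre $W$ of $e$ over $t$ is a subspace of $\F_q^{E-e}$. If $y\in\Omega$ and $y_e\ne t$, then the subspace spanned by $W\times\{0\}$ and $(y_{E-e},1)$ represents $M$.
\end{lemma}

\begin{proof}
Let $r'$ be the rank function represented by this subspace, and let $A\subseteq E-e$. Since $W$ represents $M/e$, we have $r'(A\cup e)=r(A\cup e)$. Also $r'(A)=r(A\cup e)-1$ if $y_A\in\pi_A(W)$, and $r'(A)=r(A\cup e)$ otherwise.

If $e\notin\cl(A)$, then $\pi_A(W)=\pi_A(\Omega)$ by counting, so $y_A\in\pi_A(W)$. If $e\in\cl(A)$, then the coordinates in $A$ determine coordinate $e$, so $y_A\notin\pi_A(W)$. In both cases $r'(A)=r(A)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $M$ be $3$-connected with at least four elements, and suppose that $N$ stabilizes $M$ over $\F_q$. Let $W_1,W_2\subseteq\F_q^E$ be subspaces representing $M$. Assume one of the following:
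\begin{enumerate}[label=\textup{(\roman*)}]
\item $M\setminus e$ has an $N$-minor, and $W_1\setminus e=W_2\setminus e$;
\item $M/e$ has an $N$-minor, and $W_1,W_2$ have the same fibre of $e$ over $0$.
\end{enumerate}
Then $W_1$ and $W_2$ differ by a scaling of coordinate $e$ alone.
\end{lemma}

\begin{proof}
The two subspaces agree on an $N$-minor, so a scaling maps $W_1$ to $W_2$. It preserves their common deletion or fibre $W$. Each circuit of the matroid of $W$ supports a linear relation that is unique up to a factor, so the scaling is constant on that circuit. The matroid is connected, so the scaling is constant on $E-e$. Divide by this constant.
\end{proof}

The next lemma is a form of the classical fact that isotopic groups are isomorphic.

\begin{lemma}[Affine isotopies]\label{lem:affine}
Let two subgroups of products of abelian groups of order $q$ represent a simple matroid without coloops. In any isotopy between them, each coordinate map is a group isomorphism followed by a translation.
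\end{lemma}

\begin{proof}
Compose with the translation by a word, so that the isotopy $\sigma$ sends $0$ to $0$. Each element lies in a circuit of size at least three, and hence in a $U_{2,3}$-minor. Pass to this minor, taking fibres over $0$. After identifying the three coordinate groups by isomorphisms, each of the two codes has the form $\{(u,v,u+v)\}$. Thus $\sigma_3(u+v)=\sigma_1(u)+\sigma_2(v)$. Setting $u=0$ or $v=0$ shows that the three maps are equal, and hence additive.
\end{proof}

The last lemma is an instance of the classical coordinatization of projective spaces.

\begin{lemma}\label{lem:plane}
Every degree-$q$ p-representation $\Omega$ of $M=\PG(2,q)$ is linear.
\end{lemma}

\begin{proof}
For a word $x$ and a line $L$ of $M$, exactly $q-1$ other words agree with $x$ on $L$, and they agree with it nowhere else. Since $(q^2+q+1)(q-1)=q^3-1$, the agreement set of any two distinct words is a line of $M$.

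Form a geometry whose points are the words and the lines of $M$, the latter being called ideal points. Its lines are the \emph{ordinary lines} $\{y:y_L=x_L\}\cup\{L\}$ and the \emph{pencils} $\{L:e\in L\}$. Two points lie on exactly one line, and every line has $q+1$ points. The ideal points form a projective plane. Each set
\[
P_{e,t}=\{x\in\Omega:x_e=t\}\cup\{L:e\in L\}
\]
is closed under joining points and has $q^2+q+1$ points, so it too is a projective plane.

Any two intersecting lines lie in one of these planes. For ordinary lines through a word $x$ with ideal points $L,L'$, use $P_{e,x_e}$ with $e\in L\cap L'$. For ordinary lines through words $x,x'$ with the same ideal point $L$, use an $e\in L$ with $x_e=x'_e$. For an ordinary line meeting the pencil of $e$, use that $e$. Two pencils lie in the ideal plane.

Hence the geometry is a projective space of order $q$ with $q^3+q^2+q+1$ points. By the theorems of Veblen--Young and Wedderburn it is $\PG(3,q)$. Removing the ideal plane identifies $\Omega$ with $\F_q^3$, and the level sets of each coordinate become parallel planes. So each coordinate is a linear functional after relabelling.
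\end{proof}

\section{Linearity from a stabilizer}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $M$ be the matroid of $\Omega$. We use induction on $|E|$, the case $M\cong N$ being the hypothesis. Otherwise, Theorem~\ref{thm:splitter} leaves two cases.

\smallskip
\noindent\emph{Case 1: $M\setminus e$ is $3$-connected and has an $N$-minor.}
By induction, we may relabel so that $W=\Omega\setminus e$ is a subspace. Every nonzero functional in the spectrum of any fibre of $e$ extends $W$ to a representation of $M$, by Lemma~\ref{lem:delete}. By Lemma~\ref{lem:unique}, all these functionals are multiples of a single $\varphi$. Fourier inversion shows that each fibre is a union of cosets of $\ker\varphi$. There are $q$ disjoint fibres, so they are exactly the cosets. Thus $x_e=\varphi(x_{E-e})$ after relabelling.

\smallskip
\noindent\emph{Case 2: $\si(M/e)$ is $3$-connected and has an $N$-minor.}
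Parallel coordinates determine each other, so by induction every fibre of $e$ is linear. At this stage, different fibres may need different relabellings. Choose one fibre $W_0$, and relabel so that it is a subspace.

Each word $y$ outside this fibre gives a representation of $M$ as in Lemma~\ref{lem:contract}. By Lemma~\ref{lem:unique}, the subspace
\[
W=W_0+\F_q\,y_{E-e}
\]
is the same for all such $y$. Hence $\Omega\setminus e\subseteq W$. Both sets have $q^{r(E)}$ elements, so $\Omega\setminus e=W$.

It remains to show that every other fibre $T$ is a coset of $W_0$. The preceding paragraph, applied with $T$ in place of $W_0$, gives an isotopy from $W$ to a subspace under which $T$ also becomes a subspace. By Lemma~\ref{lem:affine}, $T$ is a coset of an additive subgroup $K$ of index $q$ in $W$. Its spectrum $\Phi$ is therefore an additive group of order $q$.

Since $T\cap W_0=\varnothing$, we have $K+W_0\ne W$. Some nontrivial character is trivial on $K+W_0$, so some nonzero $\varphi_0\in\Phi$ vanishes on $W_0$. We claim that $\Phi=\F_q\varphi_0$.

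Suppose not, and choose $\varphi\in\Phi\setminus\F_q\varphi_0$. By Lemma~\ref{lem:delete}, each of
\[
\varphi_0,\qquad\varphi,\qquad\varphi+\varphi_0
\]
extends $W$ to a representation of $M$. Represent $e$ by $\varphi_0$, and add a new element $e'$, represented either by $\varphi$ or by $\varphi+\varphi_0$.

The two choices give the same matroid $M'$. Indeed, let $A\subseteq E-e$. The span of $A$ contains both candidates if $e\in\cl(A)$, and neither otherwise. The span of $A\cup e$ contains their difference, so it also contains both or neither.

The element $e'$ is not parallel to $e$, by the choice of $\varphi$. It is not parallel to any other element, because $e$ is not. So $M'$ is a simple extension of $M$ of the same rank, and is $3$-connected. Now $M'\setminus e'=M$ has an $N$-minor, and $N$ stabilizes $M'$. Lemma~\ref{lem:unique} makes $\varphi+\varphi_0$ a multiple of $\varphi$, a contradiction.

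The claim gives $K=\ker\varphi_0=W_0$. All fibres of $e$ are thus cosets of $W_0$ in $W$, and $\Omega$ is linear.
\end{proof}

\begin{remark}\label{rem:additive}
If $\Omega$ is additive, it suffices that $N$ stabilize over $\F_q$ those $3$-connected minors of $M$ that have an $N$-minor. The only other matroid to which the proof applies stability is $M'$, and it is used only to show that $K=W_0$. For additive $\Omega$, the fibres are cosets of one subgroup. By Lemma~\ref{lem:affine} they remain so under the relabelling that turns $\Omega\setminus e$ into $W$, so $K=W_0$ is automatic.
\end{remark}

\section{The remaining nonprime degrees}\label{sec:remaining}

\subsection{Degrees at least nine}

\begin{lemma}\label{lem:matrices}
Let $q=p^k\ge9$, with $p$ prime and $k\ge2$. There are automorphisms $a,b$ of $V=\F_p^k$ such that
\begin{equation}\label{eq:invertible}
a-1,\qquad b-1,\qquad a-b,\qquad ba-1,\qquad ab-ba
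\end{equation}
are all invertible.
\end{lemma}

\begin{proof}
Suppose first that $\F_q$ has a proper subfield $\F_s$ with $s\ge3$, and let $\Nm$ be the norm to $\F_s$. Choose $\alpha\in\F_q^*$ of order $(q-1)/(s-1)$. Then $\Nm(\alpha)=1$ and $\alpha\notin\F_s$. Choose $\beta\in\F_q^*$ with $\Nm(\beta)\ne1$. On $V=\F_q$, put
\[
a(v)=\alpha v,\qquad b(v)=\beta v^s.
\]
An equation $\gamma v^s=\delta v$ has a nonzero solution only if $\Nm(\gamma)=\Nm(\delta)$. So $b-1$, $a-b$, and $ba-1$ are invertible. The map $a-1$ is invertible because $\alpha\ne1$, and $(ab-ba)(v)=(\alpha-\alpha^s)\beta v^s$.

This leaves $q=2^k$ with $k\ge5$ prime. For $k=5$ and $k=7$, let $V=\F_2[X]/(f)$, where $f=X^5+X^2+1$ and $f=X^7+X+1$, respectively. Let $a$ be multiplication by $X$. Both $a$ and $a+1$ are invertible, since $f(0)=f(1)=1$. Define $b$ by Table~\ref{tab:matrices}, which also lists the other four maps. Row reduction shows that, for each $k$, the vectors in each column form a basis.

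For prime $k\ge11$, take the direct sum of the solutions in dimensions $5$ and $k-5$. The latter exists by the first paragraph, with $s=4$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Images of $1,X,\dots,X^{k-1}$. The string $c_0\cdots c_{k-1}$ stands for $\sum_i c_iX^i$.}
\label{tab:matrices}
\small
\begin{tabular}{@{}ccccccc@{}}
\hline
$k$ & & $b$ & $b+1$ & $a+b$ & $ba+1$ & $ab+ba$\\
\hline
$5$ & $1$ & 11110 & 01110 & 10110 & 01100 & 10011\\
 & $X$ & 11100 & 10100 & 11000 & 01110 & 01000\\
 & $X^2$ & 00110 & 00010 & 00100 & 00011 & 00100\\
 & $X^3$ & 00111 & 00101 & 00110 & 01001 & 11100\\
 & $X^4$ & 01011 & 01010 & 11111 & 11001 & 01001\\
\hline
$7$ & $1$ & 0001010 & 1001010 & 0101010 & 0110000 & 1110101\\
 & $X$ & 1110000 & 1010000 & 1100000 & 0111000 & 0100000\\
 & $X^2$ & 0011000 & 0001000 & 0010000 & 0001100 & 0010000\\
 & $X^3$ & 0011100 & 0010100 & 0011000 & 0001110 & 0001000\\
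 & $X^4$ & 0000110 & 0000010 & 0000100 & 0000011 & 0000100\\
 & $X^5$ & 0000111 & 0000101 & 0000110 & 0100011 & 1000010\\
 & $X^6$ & 0100001 & 0100000 & 1000001 & 1111011 & 0001010\\
\hline
\end{tabular}
\end{table}

The following matroid violates M\"obius's theorem on mutually inscribed tetrahedra.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $V,a,b$ from Lemma~\ref{lem:matrices}, and set $(g_1,g_2,g_3,g_4)=(a,b,a^{-1},b^{-1})$. Define twelve coordinates on $V^4$ by
\[
u_i,\qquad x_i=u_{i+1}-u_i,\qquad y_i=u_{i+1}-g_iu_i\qquad(i\in\mathbb Z/4\mathbb Z).
\]
View $x_i$ and $y_i$ as edges from $i$ to $i+1$, with gains $1$ and $g_i$. The gain of a cycle is the composite of the gains along it. Up to inversion and conjugation, every cycle has gain
\[
1,\quad a,\quad b,\quad a^{-1}b,\quad ba,\quad\text{or}\quad b^{-1}a^{-1}ba.
\]
The cycles of gain $1$ are
\begin{equation}\label{eq:balanced}
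x_1x_2x_3x_4,\qquad y_1x_2y_3x_4,\qquad x_1y_2x_3y_4.
\end{equation}
By~\eqref{eq:invertible}, the gain of any other cycle fixes only the zero vector.

Require a set $A$ of coordinates to vanish, and consider a component of the graph on the four vertices formed by the edges in $A$. If it contains a vertex $i$ with $u_i\in A$, or a cycle not in~\eqref{eq:balanced}, then all its variables vanish. Otherwise it admits exactly $q$ solutions. Thus $\pi_A$ is a homomorphism whose image has size $q^{r(A)}$, for an integer $r(A)$ that does not depend on $q$. We obtain additive p-representations of a single rank-four matroid $M$. It is simple, and the $u_i$ and $x_i$ form a spanning wheel, so it is $3$-connected.

Suppose that $M$ is represented over a field. The $u_i$ form a basis, and after scaling we have $x_i=u_{i+1}-\xi_iu_i$ and $y_i=u_{i+1}-\eta_iu_i$. A four-cycle is dependent exactly when its coefficients have product $1$. From~\eqref{eq:balanced} we get
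\[
\eta_1\eta_2\eta_3\eta_4
=\frac{(\eta_1\xi_2\eta_3\xi_4)(\xi_1\eta_2\xi_3\eta_4)}{\xi_1\xi_2\xi_3\xi_4}=1.
\]
But $y_1y_2y_3y_4$ is a basis of $M$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $q=s^2$ with $s$ odd, and take $\Nm(\beta)$ to be a nonsquare of $\F_s$. Then none of $a,b,ab,ba$ has an eigenvalue in $\F_s$. So we may add the edges $u_3-cu_1$, $c\in\F_s^*$, and each new cycle again has gain $1$ or a gain fixing only zero.

Now introduce variables $v_1,\dots,v_n\in V$. Add one coordinate for each $\F_s$-linear form in $u_1,u_3,v_1,\dots,v_n$ that involves some $v_j$, up to scalars. If some of these are required to vanish, elimination of the $v_j$ leaves $\F_s$-linear equations in $u_1,u_3$, each of which is the vanishing of an earlier coordinate. So all projections still have size a power of $q$.

The resulting $q$-entropic matroid is simple and nonrepresentable. It has rank $r=n+4$ and at least $s^{r-3}$ elements. It is $3$-connected, because it has a spanning graphic restriction consisting of a wheel and a complete graph that share a triangle. Thus the bound $c_qs^r$ in Corollary~\ref{cor:dense} has the right order.
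\end{remark}

\subsection{Degree eight}

Put $\mathcal N=\{U_{2,6},U_{4,6},P_6\}$, where $P_6$ consists of a three-point line and three further points placed freely in the plane. This set is closed under duality, and its members are neither ternary nor quaternary. We use two further results; the matroids $P_8$ and $P_8''$ are those of~\cite{GGK,KK4}.

\begin{theorem}[Geelen--Gerards--Kapoor~\cite{GGK}]\label{thm:ggk}
A $3$-connected matroid that is not quaternary is isomorphic to $P_8''$, or has a minor in $\mathcal N\cup\{F_7^-,(F_7^-)^*,P_8\}$.
\end{theorem}

\begin{theorem}[Kapadia~\cite{Kapadia}]\label{thm:kapadia}
Suppose that a $3$-connected matroid has a modular four-point line, that is, a four-point line meeting every hyperplane. Then it is ternary, or quaternary, or has a minor isomorphic to $F_7^-$ or $(F_7^-)^*$.
\end{theorem}

The matroid $P_8''$ is representable over $\F_8$. The matroids $F_7^-$, $(F_7^-)^*$, and $P_8$ are $3$-connected and ternary, and are not representable in characteristic two~\cite{Oxley}.

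Let $\Phi$ be an additive subgroup of order eight in an $\F_8$-space. Its $\F_8$-span is, projectively, a point, a line, or a plane. In the case of a line, $\Phi$ either meets seven points in groups of order two, or meets one point in a group of order four and four others in groups of order two. In the case of a plane, $\Phi$ is a Fano subplane, and every line of the plane contains $0$, $1$, or $3$ of its points.

\begin{lemma}\label{lem:arc}
Given five points of $\PG(2,8)$ with no three collinear, every Fano subplane meets one of the ten secants joining them.
\end{lemma}

\begin{proof}
The five points lie on a conic. The group $\operatorname{PGL}_2(\F_8)$ is transitive on the four-subsets of the conic, since the six cross-ratios of any four-subset exhaust $\F_8\setminus\F_2$. It is therefore transitive on five-subsets. So we may take the points to be $(0,0,1)$ and $(1,x,x^2)$, $x\in A$, where $A=\{0,\theta,\theta^2,\theta^4\}$ and $\theta^3=\theta+1$. The set $A$ is an additive subgroup.

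The point $(1,u,u^2+w)$ lies on no secant exactly when $u\notin A$ and $w\ne(u+x)(u+y)$ for all distinct $x,y\in A$. The products of two distinct members of $\F_8\setminus A=\{1,\theta^3,\theta^5,\theta^6\}$ are the six elements of $\F_8\setminus\F_2$. So the condition is that $u\notin A$ and $w\in\F_2$.

Suppose that a Fano subplane avoids the secants. For each $u$ it has at most two points of the form $(1,u,\cdot)$, and hence at most one. It must therefore consist of four such points, one for each $u\notin A$, and three points on the line at infinity. Two of the four, with parameters $u\ne u'$, have the same $w$. Their join meets the line at infinity in $(0,1,u+u')$, so this point belongs to the subplane. But it lies on the secant given by $x=0$ and $y=u+u'\in A$.
\end{proof}

\begin{lemma}\label{lem:point}
Let a $3$-connected matroid $L$ with a minor in $\mathcal N$ be represented by vectors spanning $\F_8^r$. Let $\Phi\subseteq\F_8^r$ be an additive subgroup of order eight. Suppose that the span of each hyperplane of $L$ either contains $\Phi$ or meets it trivially. Then $\Phi$ is a one-dimensional $\F_8$-subspace.
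\end{lemma}

\begin{proof}
Take a counterexample with $|E(L)|$ minimum, and let $\Pi$ be the $\F_8$-span of $\Phi$. The point spanned by an element of $L$ is an intersection of spans of hyperplanes. It cannot contain $\Phi$, so it meets $\Phi$ trivially.

Suppose that $\Pi$ is a line. At most four of its points meet $\Phi$ trivially. Choose four points of $\Pi$ that include all of these. Every element of $L$ on $\Pi$ is among the four, and the span of every hyperplane of $L$ contains one of the four. Adding the missing ones to $L$ gives a $3$-connected $\F_8$-representable matroid with a modular four-point line and a minor in $\mathcal N$. This contradicts Theorem~\ref{thm:kapadia}.

Hence $\Pi$ is a plane. The condition on hyperplanes is preserved by deleting an element and by projecting from an element. After such a projection, $\Phi$ still has order eight and spans at least a line. By minimality and Theorem~\ref{thm:splitter}, $L\in\mathcal N$, and so $L$ is $P_6$ or $U_{4,6}$. In the first case, delete a point of the three-point line. In the second, project from an element outside $\Pi$. Either way we obtain a copy of $U_{3,5}$ whose secants avoid a Fano subplane, contrary to Lemma~\ref{lem:arc}.
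\end{proof}

If a subgroup represents $M$, then its annihilator in the product of the character groups represents $M^*$. For $3$-connected $M$ with at least four elements, Lemma~\ref{lem:affine} shows that one of the two codes is linear exactly when the other is.

\begin{lemma}\label{lem:base}
Every additive degree-eight p-representation of $U_{2,4}$, or of a member of $\mathcal N$, is linear.
\end{lemma}

\begin{proof}
\emph{The matroid $U_{2,4}$.}
The code can be written as $\{(u,v,u+v,u+Xv):u,v\in G\}$, where $X$ and $X-1$ are automorphisms of $G$. Each of $C_8$ and $C_4\times C_2$ has an involution fixed by all automorphisms, so $G=\F_2^3$. The characteristic polynomial of $X$ is a cubic with no root in $\F_2$. Hence $\F_2[X]\cong\F_8$, and the code is linear over this field.

\emph{The matroids $U_{2,6}$ and $U_{4,6}$.}
By duality it suffices to treat $U_{2,6}$. Relabel the first four coordinates by group isomorphisms so that they form a subspace $W$. They are four points of the projective line $W^*$. Let $\Phi_5,\Phi_6\subseteq W^*$ be the spectra of the kernels of the last two coordinates. These groups of order eight meet each other, and each of the four points, trivially.

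Suppose that $\Phi_5$ is not a point. Then it meets all five remaining points, and it meets one of them, $P$, in a group of order four. Place $P$ at infinity. The other four points met by $\Phi_5$ form a coset of an additive subgroup $S\subset\F_8$, so the four given points form the other coset. The translations by $S\setminus\{0\}$ are then the projectivities that induce double transpositions on the four given points, and $P$ is their only fixed point. So $P$ is determined by the four given points.

The group $\Phi_6$ cannot be a point, because $\Phi_5$ meets every available point. Thus $\Phi_6$ also meets $P$ in a group of order four. This forces $\Phi_5\cap\Phi_6\ne\{0\}$, a contradiction. Hence $\Phi_5$, and likewise $\Phi_6$, is a point, and the code is linear.

\emph{The matroid $P_6$.}
Let $123$ be the three-point line. There is a $U_{2,4}$-minor through each element, so all coordinate groups are $\F_2^3$. Identify the last three so that the words vanishing on $123$ are $(0,0,0,v,v,v)$. Then $f=x_4+x_5$ and $g=x_4+x_6$ are functions of $x_{123}$.

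If two of $x_1,x_2,x_3,f,g,f+g$ vanish on a word, then adding some $(0,0,0,v,v,v)$ makes that word vanish on a basis, and so $x_{123}=0$. These six functions therefore represent $U_{2,6}$. By the previous case and Lemma~\ref{lem:affine}, the projection of the code on $123$ has an $\F_8$-structure for which all six kernels are subspaces.

Choose linear forms $\lambda,\mu$ so that $\lambda,\mu,\lambda+\mu$ have the same kernels as $f,g,f+g$. Write $f=A\lambda$ and $g=B\mu$, with $A,B$ group isomorphisms. Restricting to $\lambda=\mu$ gives $A=B$. Apply $A^{-1}$ to the last three coordinates. Then $x_5=x_4+\lambda$ and $x_6=x_4+\mu$, with $x_4$ free, so the code is linear.
\end{proof}

\begin{proposition}\label{prop:eight}
Every additive degree-eight p-representation $\Omega$ of a $3$-connected matroid $M$ with a minor in $\mathcal N$ is linear.
\end{proposition}

\begin{proof}
Use induction on $|E|$, starting from Lemma~\ref{lem:base}. By Theorem~\ref{thm:splitter} and duality, we may assume that $M\setminus e$ is $3$-connected with a minor in $\mathcal N$. Relabel so that $W=\Omega\setminus e$ is a subspace. By Lemma~\ref{lem:affine}, the fibres of $e$ are still the cosets of a subgroup $K$.

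The spectrum $\Phi$ of $K$ has order eight. By Lemma~\ref{lem:delete}, it satisfies the hypothesis of Lemma~\ref{lem:point} for $L=M\setminus e$, represented in $W^*$. So $\Phi$ is a point and $K$ is an $\F_8$-hyperplane of $W$. Hence $\Omega$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
An additive degree-eight p-representation of $F_7^-$, $(F_7^-)^*$, or $P_8$ would be linear. This follows from Remark~\ref{rem:additive} with $N=U_{2,4}$, together with Theorem~\ref{thm:known}(iii) and Lemma~\ref{lem:base}. These matroids are not representable over $\F_8$, so they have no such representation.

By Theorem~\ref{thm:ggk}, a $3$-connected matroid with an additive degree-eight p-representation is therefore quaternary, or is $P_8''$, or has a minor in $\mathcal N$. In the last two cases it is representable over $\F_8$, using Proposition~\ref{prop:eight} for the last. The second assertion follows because $\F_{64}$ contains both fields.
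\end{proof}

\begin{corollary}\label{cor:additive}
Write $q=q_1\cdots q_n\ge2$, where the $q_i>1$ are powers of distinct primes. Every matroid with an additive p-representation of degree $q$ is representable over some field if and only if some $q_i$ is a prime, $4$, or $8$.
\end{corollary}

\begin{proof}
A subgroup representing $M$ in degree $q$ is the product of its Sylow subgroups, and these represent $M$ in the degrees $q_i$. A subgroup code of prime degree is linear. Degrees four and eight are covered by Corollary~\ref{cor:four} and Theorem~\ref{thm:eight}. If no $q_i$ is of these kinds, take the product of the representations constructed for Theorem~\ref{thm:counter}.
\end{proof}

\section{Ideal secret sharing}\label{sec:sss}

A perfect secret-sharing scheme is \emph{$q$-ideal} if its secret is uniform on $q$ values and each share takes at most $q$ values. The \emph{port} of a matroid $M$ at an element $d$ is the access structure on $E-d$ whose qualified sets are those spanning $d$.

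\begin{corollary}\label{cor:sss}
Let $q$ be a prime power and let $M$ be $3$-connected. Suppose that $M$ has a $\PG(2,q)$-minor, or that $q=4$ and $M$ is not binary. Then every $q$-ideal scheme for a port of $M$ becomes $\F_q$-linear after the values of the secret and of each share are relabelled.
\end{corollary}

\begin{proof}
By the theorem of Brickell and Davenport~\cite{BD}, in the form used in~\cite{Matus,KK4}, the scheme is the uniform distribution on a degree-$q$ p-representation of a connected matroid with the given port. A connected matroid is determined by any of its ports~\cite{Oxley}, so that matroid is $M$. Apply Theorem~\ref{thm:main} in the first case, and the proof of Corollary~\ref{cor:four} in the second.
\end{proof}

The corresponding result of~\cite{KK4} provides some linear scheme for the access structure. Under the present hypotheses, the given scheme is itself linear.

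\section{Conclusion}

Four-symbol rigidity is one case of a principle valid for all prime powers: in a $3$-connected matroid, linearity spreads from a stabilizer to the whole representation. Over $\F_4$, the stabilizer $U_{2,4}$ is a minor of every nonbinary matroid, which explains why no hypothesis is needed there. Over an arbitrary finite field, the projective plane can take its place.

Among nonprime prime powers, unrestricted rigidity holds at $4$ and fails from $9$ onward. At $8$, a nonrepresentable example would need a nonadditive code, and we have not excluded one. We also leave open whether the quaternary matroids that occur in Theorem~\ref{thm:eight} are always representable over $\F_8$.

\end{document}
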